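\documentclass{amsart}
\usepackage{amsmath, amssymb, latexsym}
\title{Antiholes and the colex lower bound on Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\field}{{\bf k}}

\begin{document}

\begin{abstract}
We extend Goff's lower bound on Betti numbers from bipartite graphs to all graphs with no antihole of length at least five. We deduce that these are exactly the graphs whose induced subgraphs all satisfy the colex lower bound of Nagel and Reiner. We also show that every monomial ideal generated in one degree satisfies the colex lower bound up to a factor that does not depend on the number of generators.
\end{abstract}


\maketitle

\section{Introduction and preliminaries}
How small can the Betti numbers of a monomial ideal be, given the number and degree of its generators? Nagel and Reiner \cite{NR} proposed a lower bound, observed that it can fail, and asked which ideals satisfy it. They verified it for several classes, including strongly stable ideals, and Goff \cite{Goff} proved it for edge ideals of bipartite graphs (for related bounds, see \cite{BrunRomer}, \cite{CF}, \cite{GoffForest}, and \cite{Romer}). In this paper we extend Goff's theorem to the largest class of graphs, closed under taking induced subgraphs, on which the bound holds. We then prove an approximate form of the bound for all monomial ideals generated in one degree.

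We first fix notation. Let $\field$ be any field, and let $S$ be the polynomial ring over $\field$ on a finite set $V$ of variables. For a monomial ideal $I \subset S$, put $\beta_i(I) = \dim_\field \mathrm{Tor}_i^S(I,\field)$. If $I$ is squarefree, then $\beta_i(I)$ is the sum of the multigraded Betti numbers $\beta_{i,W}(I)$ over $W \subseteq V$. For $X' \subseteq X \subseteq V$ we write, as in \cite{NR},
$$\beta_{i,X',\bullet}(I) := \sum_{W \cap X = X'} \beta_{i,W}(I).$$
When $X = \emptyset$, this is $\beta_i(I)$.

Let $G$ be a simple graph on $V$. We denote its complement by $\overline{G}$, its induced subgraph on $W$ by $G[W]$, and the set of neighbors of $v$ by $N(v)$. Its \textit{edge ideal} $I(G)$ is generated by the products $vw$ over the edges $\{v,w\}$. A \textit{hole} is an induced cycle of length at least four. A \textit{long antihole} of $G$ is an induced subgraph isomorphic to the complement $\overline{C_n}$ of a cycle of length $n \geq 5$. Bipartite graphs have no long antihole, since $\overline{C_5} = C_5$ and $\overline{C_n}$ contains a triangle for $n \geq 6$. For the same reason, neither do triangle-free graphs without an induced $C_5$. Chordal graphs, their complements, and more generally weakly chordal graphs are further examples.

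Call an ordering $v_1,\ldots,v_n$ of $V$ \textit{lexicographic} if the following holds for all $j<l$: if some vertex among $v_1,\ldots,v_{j-1}$ is adjacent to exactly one of $v_j$ and $v_l$, then the first such vertex is adjacent to $v_l$. To construct such an ordering, take for $v_j$ a remaining vertex whose $0/1$ vector of adjacencies to $v_1,\ldots,v_{j-1}$ is lexicographically least. This is the lexicographic breadth-first search of \cite{RTL}, run on $\overline{G}$. Any independent set of $G$ may be listed first. Given the ordering, set
$$\lambda_j := |N(v_j) \cap \{v_1,\ldots,v_{j-1}\}|, \qquad J := (v_jw_s : 1 \leq j \leq n,\ 1 \leq s \leq \lambda_j),$$
where $w_1,\ldots,w_n$ are new variables. Then $J$ is a \textit{Ferrers ideal} (see \cite{CN}) with as many generators as $I(G)$. Our main result is the following.

\begin{theorem}
\label{main}
Let $G$ be a graph with no long antihole, and let $J$ be the Ferrers ideal of a lexicographic ordering of $G$. Then $\beta_i(I(G)) \geq \beta_i(J)$ for all $i$. More precisely, if $X$ is a set of vertices none of which has a later neighbor, then
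$$\beta_{i,X',\bullet}(I(G)) \geq \beta_{i,X',\bullet}(J) \quad \text{for all $i$ and all } X' \subseteq X.$$
\end{theorem}

If $G$ is bipartite on $X \sqcup Y$ and $Y$ is listed first, then $\lambda_j = 0$ for $v_j \in Y$ and $\lambda_j = |N(v_j)|$ for $v_j \in X$. In this case Theorem \ref{main} is \cite[Theorem 1.1]{Goff}, which was Conjecture 1.2 of \cite{NR}.

Let $c_{i,d}(g)$ be the $i$-th Betti number of the squarefree ideal whose generators are given by the first $g$ subsets of size $d$ of $\{1,2,\ldots\}$ in colexicographic order. A monomial ideal $I$ with $g$ minimal generators, all of degree $d$, satisfies the \textit{colex lower bound} if $\beta_i(I) \geq c_{i,d}(g)$ for all $i$. Question 1.1 of \cite{NR} asks when this happens. For graphs we obtain the following answer.

\begin{theorem}
\label{char}
The following conditions on a graph $G$ are equivalent.
\begin{enumerate}
\item $G$ has no long antihole.
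\item The edge ideal of every induced subgraph of $G$ satisfies the colex lower bound.
\item The edge ideal of every induced subgraph of $G$ satisfies the colex lower bound for $i=1$.
\end{enumerate}
\end{theorem}

Our last theorem limits the failure of the bound in general.

\begin{theorem}
\label{general}
Let $I$ be any monomial ideal with $g$ minimal generators, all of degree $d \geq 2$. Then for all $i \geq 1$,
$$\beta_i(I) \geq \frac{c_{i,d}(g)}{2\binom{(i+1)(i+d-1)}{d-1}}.$$
In particular, every graph $G$ with $g$ edges has $\beta_i(I(G)) \geq c_{i,2}(g)/(2(i+1)^2)$.
\end{theorem}

Thus for fixed $i$ and $d$, the least possible value of $\beta_i(I)$ has order $g^{1+i/d}$. The best earlier bound that we know for all such ideals is the binomial bound of \cite{EG} and \cite{BrunRomer} (Proposition \ref{binomial} below), which gives order $g^{(i+1)/d}$. We show in Section \ref{remarks} that some factor is necessary in Theorem \ref{general}, but we do not determine the best one.

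We will use the following formula for $c_{i,d}$. Put $a_k := \binom{k+d-1}{d}$ for $k \geq 0$. A colex segment generates a squarefree stable ideal, so by \cite{AHH} a generator with largest index $\ell+d$ contributes $\binom{\ell}{i}$ to $\beta_i$. Hence
\begin{equation}
\label{levels}
c_{i,d}(g) = \sum_{s=1}^g \binom{\ell_s}{i}, \quad \text{where } \ell_s = \ell \text{ for } a_\ell < s \leq a_{\ell+1}.
\end{equation}

We compute Betti numbers through simplicial homology. The \textit{independence complex} $\Delta_G$ has as faces the independent sets of $G$, that is, the cliques of $\overline{G}$. For a simplicial complex $\Gamma$, let $\Gamma[W]$ be the induced subcomplex on $W$, and let $\tilde{\beta}_p(\Gamma) := \dim_\field \tilde{H}_p(\Gamma;\field)$. The complex $\Gamma[\emptyset] = \{\emptyset\}$ has $\tilde{\beta}_{-1}=1$. By Hochster's formula \cite[Corollary 5.12]{MS}, for $i \geq 0$,
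$$\beta_{i,W}(I(G)) = \tilde{\beta}_{|W|-i-2}(\Delta_G[W]).$$

\section{Lower bound on graph ideals}
\label{graphs}
This section contains the proofs of Theorems \ref{main} and \ref{char}. Take variables $t$ and $z_v$ for $v \in V$, write $z^W = \prod_{v \in W} z_v$, and define
$$Q_G := \sum_{W \subseteq V} \sum_p \tilde{\beta}_p(\Delta_G[W])\, t^{|W|-p-1} z^W = 1 + \sum_{i,W} \beta_{i,W}(I(G))\, t^{i+1} z^W.$$
Inequalities between polynomials are meant coefficientwise. The plan is to bound $Q_G$ using two smaller graphs, neither of which has a long antihole.

We begin with a lemma on clique complexes. When $F$ is a single edge, it is closely related to the Betti splitting of Nguyen and Vu \cite[Theorem 5.5]{NV}. We need to delete many edges at once.

\begin{lemma}
\label{surjective}
Let $K$ be a graph, and let $F$ be a set of edges of $K$, none of which lies on a hole of $K$. Let $\Gamma$ be the clique complex of $K$, and let $\Gamma_0$ be the clique complex of the graph obtained by deleting the edges in $F$. Then $\tilde{H}_p(\Gamma_0) \rightarrow \tilde{H}_p(\Gamma)$ is surjective for all $p$.
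\end{lemma}

\begin{proof}
We use induction on the number of vertices. There is nothing to prove if $F = \emptyset$, so let $\{a,b\} \in F$, and let $C$ be the set of common neighbors of $a$ and $b$. Delete from $K$ the vertices in $C$ and the edge $\{a,b\}$. In the resulting graph there is no path from $a$ to $b$, since a shortest one would have length at least three and would form a hole of $K$ together with $\{a,b\}$. Let $A$ be the component of $a$ in this graph, and let $B$ be the union of the other components. Then $b \in B$, and $\{a,b\}$ is the only edge of $K$ between $A$ and $B$.

A clique that meets both $A$ and $B$ therefore lies in $C \cup \{a,b\}$. Hence $\Gamma$ is the union of
$$\Gamma_1 := \Gamma[A \cup C \cup \{b\}] \quad \text{and} \quad \Gamma_2 := \Gamma[B \cup C \cup \{a\}].$$
Their intersection $\Gamma[C \cup \{a,b\}]$ is a cone. By the Mayer-Vietoris sequence, $\tilde{H}_p(\Gamma)$ is spanned by the images of $\tilde{H}_p(\Gamma_1)$ and $\tilde{H}_p(\Gamma_2)$.

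The link of $b$ in $\Gamma_1$ is the cone $\Gamma[C \cup \{a\}]$, so the inclusion $\Gamma[A \cup C] \subset \Gamma_1$ is an isomorphism on homology. The same is true of $\Gamma[B \cup C] \subset \Gamma_2$. Both $A \cup C$ and $B \cup C$ are proper subsets of the vertex set, and the hypothesis passes to induced subgraphs. By induction, every homology class of $\Gamma[A \cup C]$ or $\Gamma[B \cup C]$ is represented by a cycle in $\Gamma_0$. The lemma follows.
\end{proof}

Now fix a vertex $y$ of $G$, and set $N := N(y)$ and $L := V - (N \cup \{y\})$. Let $G'$ be the graph on $N \cup L$ whose edges are the edges of $G[N \cup L]$ with at least one end in $N$. Thus $\overline{G'}$ is obtained from $\overline{G}$ by deleting $y$ and making $L$ a clique. The edges added in this way are the edges of $G[L]$.

\begin{lemma}
\label{elimination}
Suppose that $G$ has no long antihole. Then no edge of $G[L]$ lies on a hole of $\overline{G'}$, and $G'$ has no long antihole.
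\end{lemma}

\begin{proof}
Suppose that a hole of $\overline{G'}$ uses an edge $\{a,b\}$ of $G[L]$. Since $L$ is a clique of $\overline{G'}$ and a hole contains no triangle, the other vertices of the hole lie in $N$. In $\overline{G}$, the vertex $y$ is adjacent to $a$ and $b$ and to no vertex of $N$, while $a$ and $b$ are not adjacent. Replacing the edge $\{a,b\}$ by the path $a,y,b$ therefore gives a hole of $\overline{G}$ of length at least five, a contradiction. It follows that every hole of $\overline{G'}$ is a hole of $\overline{G}$, and so has length four.
\end{proof}

The next inequality is the key step. With the last term omitted it holds for every graph and is known; see for instance \cite[Section 4]{DY}.

\begin{proposition}
\label{recursion}
Suppose that $G$ has no long antihole, and set $z_y = 1$. Then
$$Q_G \geq Q_{G[L]} \prod_{v \in N}(1+tz_v) + (1+t)(Q_{G'}-1).$$
\end{proposition}

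\begin{proof}
Let $\Delta := \Delta_G$ and $W \subseteq N \cup L$. The complex $\Delta[W \cup \{y\}]$ is the union of $\Delta[W]$ and the cone with apex $y$ over $\Delta[W \cap L]$. This gives an exact sequence
$$\tilde{H}_p(\Delta[W \cap L]) \rightarrow \tilde{H}_p(\Delta[W]) \stackrel{\iota_p}{\longrightarrow} \tilde{H}_p(\Delta[W \cup \{y\}]) \rightarrow \tilde{H}_{p-1}(\Delta[W \cap L]),$$
which continues in both directions. Let $r_p(W)$ be the rank of $\iota_p$. By exactness,
$$\tilde{\beta}_p(\Delta[W \cap L]) = \bigl(\tilde{\beta}_p(\Delta[W]) - r_p(W)\bigr) + \bigl(\tilde{\beta}_{p+1}(\Delta[W \cup \{y\}]) - r_{p+1}(W)\bigr).$$
Multiply by $t^{|W|-p-1}z^W$ and sum over all $W \subseteq N \cup L$ and all integers $p$. We obtain
$$Q_{G[L]} \prod_{v \in N}(1+tz_v) = Q_G - (1+t) \sum_{W,p} r_p(W)\, t^{|W|-p-1}z^W.$$
It remains to show that $r_p(W) \geq \tilde{\beta}_p(\Delta_{G'}[W])$ when $W \neq \emptyset$.

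By Lemma \ref{elimination}, we may apply Lemma \ref{surjective} to $K = \overline{G'}[W]$, with $F$ the set of edges of $G[W \cap L]$. Thus the map $\tilde{H}_p(\Delta[W]) \rightarrow \tilde{H}_p(\Delta_{G'}[W])$ is surjective. This map vanishes on the image of $\tilde{H}_p(\Delta[W \cap L])$. Indeed, if $W \cap L \neq \emptyset$, then $\Delta_{G'}[W \cap L]$ is a simplex. If $W \cap L = \emptyset$, then only $p=-1$ matters, and $\tilde{H}_{-1}(\Delta[W]) = 0$. Since that image is the kernel of $\iota_p$, the space $\tilde{H}_p(\Delta_{G'}[W])$ is a quotient of $\tilde{H}_p(\Delta[W])/\ker \iota_p$, which has dimension $r_p(W)$.
\end{proof}

Iterating Proposition \ref{recursion} along a lexicographic ordering gives a bound slightly stronger than Theorem \ref{main}. Write $z_j$ for $z_{v_j}$, and let $\pi_j := \prod_{l>j}(1+tz_l)$.

\begin{proposition}
\label{explicit}
Let $G$, its ordering, and $X$ be as in Theorem \ref{main}, and set $z_v = 1$ for all $v \notin X$. Then
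$$Q_G \geq 1 + \sum_{j=1}^n z_j \bigl((1+t)^{\lambda_j}-1\bigr) \pi_j.$$
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$ both sides equal $1$. Otherwise let $y := v_1$, and note that $\lambda_1 = 0$. If $y$ is isolated, then $\Delta_G[W]$ is a cone whenever $y \in W$. Deleting $y$ then changes neither side and leaves the ordering lexicographic, so we are done by induction.

Assume that $y$ is not isolated. Then $y \notin X$, so $z_y = 1$. Since the ordering is lexicographic, every vertex of $L$ precedes every vertex of $N$. Say $L = \{v_2,\ldots,v_m\}$ and $N = \{v_{m+1},\ldots,v_n\}$.

No vertex of $L$ is adjacent to $y$. Hence $v_2,\ldots,v_m$ is a lexicographic ordering of $G[L]$, in which $v_j$ has $\lambda_j$ earlier neighbors.

We check that $v_2,\ldots,v_n$ is a lexicographic ordering of $G'$. Let $2 \leq j<l$. If $j \leq m$, then $v_j$ has no earlier neighbor in $G'$, so the condition holds. If $j>m$, then $v_j$ and $v_l$ are both adjacent to $y$ in $G$ and keep all their other neighbors in $G'$, so the condition is inherited from $G$. In $G'$, the vertex $v_j$ has no earlier neighbor if $j \leq m$, and has $\lambda_j-1$ earlier neighbors if $j>m$.

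Neither $G[L]$ nor $G'$ has a long antihole, by Lemma \ref{elimination}, and in neither graph does a vertex of $X$ have a later neighbor. Proposition \ref{recursion} and the inductive hypothesis now give
$$Q_G \geq \pi_m + \sum_{j=2}^m z_j\bigl((1+t)^{\lambda_j}-1\bigr)\pi_j + \sum_{j=m+1}^n z_j\bigl((1+t)^{\lambda_j}-(1+t)\bigr)\pi_j.$$
Since $\pi_{j-1}-\pi_j = tz_j\pi_j$ and $\pi_n = 1$, we have $\pi_m = 1+\sum_{j>m} tz_j\pi_j$. Substituting this for the first term completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For nonempty $U \subseteq V$, let $\mu(U)$ be the least value of $\lambda_j$ with $v_j \in U$. Grade $J$ by the variables in $V$. By \cite[Proposition 2.18]{NR}, $\beta_{i,U,\bullet}(J)$ equals $\binom{\mu(U)}{i-|U|+2}$ if $|U| \leq i+1$, and is zero otherwise. That is,
\begin{equation}
\label{ferrers}
\sum_{i,U} \beta_{i,U,\bullet}(J)\, t^{i+1} z^U = \sum_{U \neq \emptyset} t^{|U|-1}\bigl((1+t)^{\mu(U)}-1\bigr) z^U.
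\end{equation}
On the other hand, let $j(U)$ be the least index of a vertex in $U$. Expanding the products $\pi_j$ in Proposition \ref{explicit} gives
$$Q_G - 1 \geq \sum_{U \neq \emptyset} t^{|U|-1}\bigl((1+t)^{\lambda_{j(U)}}-1\bigr) z^U,$$
where $z_v = 1$ for $v \notin X$. Make the same substitution in (\ref{ferrers}). Since $\lambda_{j(U)} \geq \mu(U)$, the theorem follows by comparing the coefficients of $t^{i+1}z^{X'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Condition (1) passes to induced subgraphs, so to derive (2) it is enough to treat $G$ itself. Proposition \ref{explicit} with $X = \emptyset$ gives
$$\beta_i(I(G)) \geq \sum_{j=1}^n \sum_{s=0}^{\lambda_j-1} \binom{n-j+s}{i}.$$
The number of terms is $\sum_j \lambda_j$, which is the number $g$ of edges. A given value $\ell$ occurs as $n-j+s$ at most $\ell+1$ times, because $n-j$ and $s$ are nonnegative. In (\ref{levels}) with $d=2$, the sequence $\ell_1,\ell_2,\ldots$ is nondecreasing and takes each value $\ell$ exactly $\ell+1$ times. Hence the sum is at least $c_{i,2}(g)$.

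Clearly (2) implies (3). To see that (3) implies (1), let $G = \overline{C_n}$ with $n \geq 5$. Then $\Delta_G$ is the $n$-cycle, so only sets $W$ of size three contribute to $\beta_1$. Such a set contributes $2$ minus the number of edges of the cycle that it contains. Thus
$$\beta_1(I(G)) = 2\binom{n}{3} - n(n-2).$$
The graph $G$ has $g = \binom{n-1}{2}-1$ edges, and (\ref{levels}) gives
$$c_{1,2}(g) = 2\binom{n-1}{3} - (n-3) = \beta_1(I(G))+1.$$
So (3) fails for every graph with a long antihole.
\end{proof}

\section{Lower bound in arbitrary degree}
\label{degree}
We now prove Theorem \ref{general}. For ideals with few generators we use the following result.

\begin{proposition}
\label{binomial}
\cite[Corollary 2.5]{EG}, \cite[Theorem 1.1]{BrunRomer}. If $I$ is a monomial ideal and $S/I$ has projective dimension $p$, then $\beta_i(I) \geq \binom{p}{i+1}$ for all $i \geq 0$.
\end{proposition}

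We pass to ideals with many generators by averaging over the deletion of a variable. This step is modeled on the sampling proof of the crossing number inequality (see \cite{AZ}).

\begin{proof}[Proof of Theorem \ref{general}]
Polarization preserves the Betti numbers and the number and degrees of the generators, so we may assume that $I$ is squarefree. Fix $i$ and $d$, and put
$$\rho := 1+\frac{i}{d}, \qquad m := i(i+d), \qquad r := \binom{m+d-1}{d-1} = \binom{(i+1)(i+d-1)}{d-1}.$$
Extend $c := c_{i,d}$ to real $g \geq 0$ by linear interpolation. By (\ref{levels}), $c$ is convex, with slope $\binom{k-1}{i}$ on $[a_{k-1},a_k]$. Using $a_{k+1} = a_k(k+d)/k$, induction on $k$ gives
\begin{equation}
\label{piece}
c(g) = \binom{k-1}{i}\Bigl(g - \frac{i}{i+d}\,a_k\Bigr) \quad \text{for } a_{k-1} \leq g \leq a_k.
\end{equation}
The right side of (\ref{piece}) is the tangent line at $g=a_k$ of the convex function
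$$f_k(g) := \frac{1}{\rho}\binom{k-1}{i} a_k^{-i/d} g^{\rho}.$$
Define $\phi(g) := c(g)$ for $g \leq a_m$, and $\phi(g) := f_m(g)$ for $g \geq a_m$. The two pieces have the same value and slope at $a_m$, so $\phi$ is convex.

We claim that $r\beta_i(I) \geq \phi(g)$, and prove this by induction on $n = |V|$. The claim is trivial if $g=0$. Otherwise there are two cases.

Case 1: $g \leq a_m$. Choose $k \leq m$ with $a_{k-1} < g \leq a_k$, and let $p$ be the projective dimension of $S/I$. After extending $\field$ to an infinite field, the Auslander-Buchsbaum formula provides $n-p$ linear forms that are a regular sequence on $S/I$. Reducing modulo these forms preserves the graded Betti numbers. We obtain $g$ linearly independent forms of degree $d$ in $p$ variables, so $g \leq a_p$ and $p \geq k$. By (\ref{piece}) and Proposition \ref{binomial},
$$\phi(g) \leq c(a_k) = \frac{i+1}{i+d}\binom{k+d-1}{d-1}\binom{k}{i+1} \leq r\binom{p}{i+1} \leq r\beta_i(I).$$

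Case 2: $g > a_m$. Since $g \leq \binom{n}{d}$, we have $n > m+d-1 \geq i+d$. For $v \in V$, let $I_v \subset \field[V-\{v\}]$ be generated by the $g_v$ minimal generators of $I$ that do not involve $v$. Then $\sum_v (g-g_v) = dg$, and by Hochster's formula $\beta_i(I_v) = \sum_{W \not\ni v}\beta_{i,W}(I)$. Since $I$ is generated in degree $d$, we have $\beta_{i,W}(I) = 0$ unless $|W| \geq i+d$. Therefore
$$(n-i-d)\,\beta_i(I) \geq \sum_{v \in V} \beta_i(I_v).$$
Apply the inductive hypothesis, then the convexity of $\phi$, and then the identity $g\phi'(g) = \rho\phi(g)$, which holds for $g>a_m$. We get
$$(n-i-d)\,r\beta_i(I) \geq \sum_{v \in V}\phi(g_v) \geq n\phi(g) - dg\phi'(g) = (n-i-d)\,\phi(g).$$
This proves the claim.

It remains to show that $c(g) \leq 2\phi(g)$ for $g > a_m$. Choose $k$ with $a_{k-1} < g \leq a_k$, so that $c(g) \leq f_k(g)$. Put $M := m+(d-1)/2$. We have $d!\,a_k \geq k^d$, and $d!\,a_m \leq M^d$ by the inequality of arithmetic and geometric means. Hence
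$$\frac{\phi(g)}{c(g)} \geq \frac{f_m(g)}{f_k(g)} \geq \prod_{s=1}^i \frac{m-s}{M} \geq 1 - \sum_{s=1}^i \frac{s+(d-1)/2}{M} = 1 - \frac{i(i+d)}{2M} \geq \frac{1}{2}. \qedhere$$
\end{proof}

\section{Remarks and conclusions}
\label{remarks}
The graph of a colex segment has no long antihole, because its complement is a forest. Hence $c_{i,2}(g)$ is the exact minimum of $\beta_i(I(G))$ over the graphs with $g$ edges and no long antihole. The colex lower bound also survives the addition of squares of variables to such an ideal: polarization turns squares into pendant edges, and these lie in no long antihole.

Theorem \ref{char} has to refer to all induced subgraphs, since every graph is an induced subgraph of one that satisfies the colex lower bound. Indeed, add $m$ disjoint edges on new vertices. Then $\beta_i \geq \binom{m}{i+1}$, whereas $c_{i,2}(g) \leq g\binom{k}{i}$ with $g = m+O(1)$ and $k = O(\sqrt{m})$. For large $m$ the first quantity exceeds the second for all $i \geq 1$ for which the second is nonzero.

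One might instead hope to generalize Goff's theorem to $d$-partite hypergraphs, whose vertices are split into $d$ classes so that each edge has exactly one vertex in each class. This is not possible.

\begin{proposition}
For every $d \geq 3$, there is a $d$-partite hypergraph whose edge ideal violates the colex lower bound.
\end{proposition}

\begin{proof}
Index the variables by $\mathbb{Z}/2d\mathbb{Z}$, and let $I$ be generated by the $2d$ monomials $x_sx_{s+1}\cdots x_{s+d-1}$. The classes are the pairs $\{x_s,x_{s+d}\}$. Label the vertices of a $2d$-gon cyclically by the generators. A proper subset $W$ of the variables contains at most one maximal run of $d$ or more consecutive variables, so the generators supported in $W$ span a path or the empty complex. By \cite[Proposition 4.5]{MS}, the polygon supports a free resolution of $I$, and so $\beta_1(I) \leq 2d$. But (\ref{levels}) gives $c_{1,d}(2d) = d+2(d-1) > 2d$.
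\end{proof}

Finally, let $\kappa_{i,d}$ be the least constant such that $\kappa_{i,d}\,\beta_i(I) \geq c_{i,d}(g)$ for all monomial ideals $I$ with $g$ minimal generators, all of degree $d$, and for all $g$.

\begin{proposition}
For all $i \geq 1$ and $d \geq 2$,
$$\binom{i+d-2}{d-1} \leq \kappa_{i,d} \leq 2\binom{(i+1)(i+d-1)}{d-1}.$$
\end{proposition}

\begin{proof}
The upper bound is Theorem \ref{general}. For the lower bound, let $I$ be the Stanley-Reisner ideal of the boundary of the cyclic $(2d-2)$-polytope with $n = i+2d-1$ vertices. It is Gorenstein of codimension $i+1$, so $\beta_i(I) = 1$. By Gale's evenness condition \cite[Theorem 0.7]{Ziegler}, its minimal generators correspond to the $d$-subsets of $\mathbb{Z}/n\mathbb{Z}$ with no two consecutive elements. Their number is
$$g = \binom{n-d}{d}+\binom{n-d-1}{d-1} = a_i + \binom{i+d-2}{d-1} \leq a_{i+1}.$$
By (\ref{levels}), $c_{i,d}(g) = \binom{i+d-2}{d-1}$.
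\end{proof}

For fixed $d$, then, $\kappa_{i,d}$ grows at least like $i^{d-1}$ and at most like $i^{2d-2}$. We have not been able to close this gap. For $d=2$ the example above is the antihole $\overline{C_{i+3}}$, which suggests the following question.

\begin{problem}
Is $\kappa_{i,2} = i$ for all $i \geq 2$? More generally, does $\kappa_{i,d}$ have order $i^{d-1}$ for fixed $d$?
\end{problem}

\end{document}
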